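\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ol}{\overline}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Products and finite skeleta]{The Real-oriented cohomology of stunted projective spaces: products and finite skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $ER$ be the fixed points of an even-periodic Real Landweber exact $C_2$-spectrum. The $ER$-cohomology groups of the infinite stunted projective spectra form a ring $\pi_\star b(ER)$, of which Balderrama computed an associated graded. We determine the ring itself, by generators and relations. From this we obtain every differential in the Atiyah--Hirzebruch spectral sequence of a stunted real projective space. The result is a closed formula, valid at all heights, for the skeletal associated graded of the $ER$-cohomology of every finite stunted real projective space.
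\end{abstract}

\maketitle

\section{Introduction}

The real $K$-theory of real projective spaces, computed by Adams \cite{Ada} and Fujii \cite{Fuj}, underlies the solution of the vector field problem. Real-oriented homotopy theory, as developed by Hu and Kriz \cite{HK}, supplies analogues of $KO$ at every chromatic height, and one would like to have the same computation for these theories.

At height $2$ a good deal is known. Kitchloo and Wilson computed $ER(2)^\ast\bbR P^m$ for $m$ even \cite{KW1} and for $m\equiv 1\pmod{16}$ \cite{KW2}, and Banerjee treated $m\equiv 9\pmod{16}$ \cite{Ban}. Each of these computations gave new nonimmersion theorems. Li--Shi--Wang--Xu announce a computation for general $m$, again at height $2$, in the introduction to \cite{LSWX}. At arbitrary height, the computations we know of concern infinite complexes. Kitchloo and Wilson found $ER(n)^\ast\bbR P^\infty$ in \cite{KW1}, and Balderrama \cite{Bal} extended this to the Thom spectra $P_w$ of all multiples $w\sigma$ of the tautological line bundle over $\bbR P^\infty$.

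We work in the setting of \cite{Bal}. Thus $E\bbR$ is a strongly even, Real Landweber exact, homotopy commutative $C_2$-ring spectrum \cite[Section 3.2]{HM} with a unit in $\pi_{1+\sigma}E\bbR$. Its underlying spectrum is $E$ and its fixed point spectrum is $ER$. The Borel $C_2$-spectrum $b(ER)=F(EC_{2+},i_\ast ER)$ has
\[
\pi_{c+w\sigma}b(ER)=ER^{-c}P_w .
\]
There is a class $x\in\pi_1ER$ with $ER/(x)\simeq E$, and the main theorem of \cite{Bal} describes the $x$-adic associated graded of $\pi_\star b(ER)$. That paper also finds two families of hidden extensions, up to error terms. It leaves open the reconstruction of the ring $\pi_\star b(ER)$, as well as the computation of the Atiyah--Hirzebruch spectral sequence for $ER^\ast P_w$; see \cite[Section 2 and Remark 7.4]{Bal}.

We solve both problems. We first construct preferred generators for $\pi_\star b(ER)$ and give a complete set of relations among them. We then use these relations to find all Atiyah--Hirzebruch differentials. Truncating the spectral sequence computes, up to the skeletal filtration, the $ER$-cohomology of the stunted projective spectrum $P_p^q$ with cells in dimensions $p,\ldots,q$, for all integers $p\leq q$. Precise statements are in Section \ref{sec:summary}.

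\begin{rmk}
The hypotheses hold for $K\bbR$, for periodic Real bordism, and for the Lubin--Tate theories of every height at the prime $2$ \cite{HS}. The passage to theories which are not even-periodic, such as $ER(n)$, is discussed in \cite[Remark 1.1]{Bal}.
\end{rmk}

\section{Summary}\label{sec:summary}

Put $R=\pi_\star b(ER)$ and $A=\pi_\star b(E)$, and write $y\mapsto\ol y$ for the map $R\to A$. The degree $c+w\sigma$ has \emph{coweight} $c$ and \emph{weight} $w$. Let $\rho$ be the Euler class in degree $-\sigma$, let $u\in\pi_2E$ be the periodicity class, and let $\tau^{-2}\in A$ be the Thom class in degree $2\sigma-2$. Set
\[
\theta=\tau^{-2}u,\qquad \xi=\rho\theta,\qquad z=\rho\xi,\qquad S=E_0[[z]],\qquad \Lambda=S[\rho,\xi]/(\rho\xi-z).
\]
The classes $\theta$, $\xi$, $z$ have degrees $2\sigma$, $\sigma$, $0$.

Write the $2$-series of $E$ as $[2](z)=\sum_{i\geq 1}c_iz^i$, and define elements of $S$ by
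\[
h_n=\sum_{i\geq 2^n}c_iz^{i-2^n},\qquad v_n=h_n-z^{2^n}h_{n+1},\qquad u_n=c_{2^n}.
\]
Let $I_n=(u_0,\ldots,u_{n-1})$, an ideal of $E_0$ or of $S$ according to context. It is convenient to let $I_\infty$ be the \emph{unit} ideal. Modulo $I_n$ the $2$-series is a power series in $z^{2^n}$, so $v_n\equiv u_n\pmod{I_n}$. For $n\geq 0$ and $k,l\in\bbZ$, put
\[
m_n(k,l)=u^{2^nk}\theta^{2^nl},\qquad
\kappa_n(k,l)=\begin{cases}
v_n&k\text{ even, }l\text{ even},\\
v_n-h_n&k\text{ even, }l\text{ odd},\\
h_n&k\text{ odd, }l\text{ odd},\\
0&k\text{ odd, }l\text{ even}.
\end{cases}
\]

\begin{theorem}[Section \ref{sec:ring}]\label{thm:ring}
For $n\geq0$ and $k,l\in\bbZ$ there are classes $y_n(k,l)\in R$, of degree $2^{n+1}(k+l\sigma)$, lifting $\kappa_n(k,l)m_n(k,l)$. The ring $R$ is the commutative $\Lambda[x]$-algebra generated by these classes subject to the following relations, in which $n\geq 0$ and $y_{-1}(k,l)=0$:
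\begin{gather}
y_n(0,0)=v_n,\quad y_n(-1,0)=0,\quad y_{n-1}(0,1)=-\xi^{2^n}h_n,\quad y_{n-1}(0,-1)=-\rho^{2^n}h_n,\tag{R1}\label{R1}\\
x^{2^n}y_n(k,l)=y_{n-1}(2k+1,2l),\tag{R2}\label{R2}\\
\rho^{2^n}y_n(k,l+1)-\xi^{2^n}y_n(k,l)=(-1)^{k+l}y_{n-1}(2k,2l+1),\tag{R3}\label{R3}\\
y_i(k,l)\,y_n(k',l')=\kappa_n(k',l')\,y_i(K,L)+\epsilon\,\rho^{2^n}h_{n+1}\,y_{n-1}(2K,2L+1).\tag{R4}\label{R4}
\end{gather}
In \eqref{R4} we take $0\leq i\leq n$ and $(K,L)=(k,l)+2^{n-i}(k',l')$. The coefficient $\epsilon$ is $(-1)^{k+l+k'l}$ if $i=n$ and $l'$ is odd, and is $0$ otherwise.
\end{theorem}

No completion is needed in this presentation. The three nonzero values of $\kappa_n$ correspond to the three families of boundaries in \cite[Theorem 2.3]{Bal}.

\begin{ex}
Relations \eqref{R2} and \eqref{R3} combine to give
\[
\rho^{2^n}y_n(2k+1,2l+1)=-y_{n-1}(4k+2,4l+1)+\xi^{2^n}x^{2^{n+1}}y_{n+1}(k,l).
\]
The last term is invisible in the $x$-adic associated graded. For instance, $y_1(1,1)$ lifts $\tau^{-4}u^4h_1$ and satisfies $\rho^2y_1(1,1)=-y_0(2,1)+v_2\xi^2x^4$. This is an exact form of the mixed extension anticipated in \cite[Remark 7.4]{Bal}.
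\end{ex}

The proof of Theorem \ref{thm:ring} takes Balderrama's $x$-Bockstein differentials as input. We show that this spectral sequence is so sparse that a differential $d(a)=a'$ determines a lift $\br{a,a'}\in R$ of $a'$. The lift depends linearly on the pair $(a,a')$, and its dependence on $a$ accounts for the hidden extensions. Singling out a lift by its order of torsion is a familiar device, used at height $1$ in \cite{GHIR}. The extension problem for the coefficients of Real bordism itself is treated in \cite{HK} and \cite[Appendix A]{GM}.

We turn to the Atiyah--Hirzebruch spectral sequence. Write $\nu$ for the $2$-adic valuation, with $\nu(0)=\infty$. Write $\lg r=\lfloor\log_2r\rfloor$, and $N_{<i}\in[0,2^i)$ for the residue of an integer $N$ modulo $2^i$. Call a pair of integers $(j,s)$ \emph{admissible} if $s\geq 0$ and $\nu(j)>\lg(s+1)$. The computation of Hu and Kriz, recalled in Section \ref{sec:tr}, gives
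\begin{equation}\label{eq:coeff}
ER_\ast=\bigoplus_{(j,s)\text{ admissible}}M(j,s),\qquad M(j,s)=\bigl(I_{\nu(j)}/I_{\lg(s+1)}\bigr)\,u^jx^s .
\end{equation}
We write $[w]$ for the generator on the $w$-cell. Define
\[
\lambda(s,w)=\min\left\{r>s:\tbinom{w}{r}\text{ is odd}\right\},
\]
with $\lambda(s,w)=\infty$ if there is no such $r$. Here $w$ may be negative. The $\rho$-Bockstein spectral sequence of $b(ER)$ has a copy of $ER_\ast$ for each $w\in\bbZ$, and the Atiyah--Hirzebruch spectral sequences of all $P_p$ and $P_p^q$ are its truncations.

\begin{theorem}[Section \ref{sec:ahss}]\label{thm:ahss}
In the $\rho$-Bockstein spectral sequence, consider a class $fu^jx^s[w]$ with $(j,s)$ admissible and $f\in I_{\nu(j)}$, and let $\lambda=\lambda(s,w)$. If $\lambda=\infty$ or $f\in I_{\lg\lambda}$, the class is a permanent cycle. Otherwise it supports the nonzero differential
\begin{equation}\label{eq:diff}
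d_\lambda\bigl(fu^jx^s[w]\bigr)=fu_n\,u^{j+\lambda-2^n}x^{s-\lambda+2^{n+1}-1}[w+\lambda],\qquad n=\nu(\lambda).
\end{equation}
There are no other differentials. More precisely, the cycles and boundaries on each page are direct sums of submodules of the $M(j,s)[w]$, and the boundaries are spanned by the targets in \eqref{eq:diff}.
\end{theorem}

For example, $d_3(x^2[3])=2u^2[6]$ and $d_{12}(x^8[12])=u_2u^8x^3[24]$. If $E$ has height $d$, in the sense that $I_d\neq E_0=I_{d+1}$, then the classes $x^{r-1}[r]$ support nonzero differentials of every length $r<2^{d+1}$, and there are no longer differentials.

\begin{theorem}[Section \ref{sec:ahss}]\label{thm:finite}
Let $p\leq w\leq q$. The skeletal filtration of $ER^\ast P_p^q$ has quotients
\[
\gr^wER^tP_p^q\;\cong\bigoplus_{\substack{(j,s)\text{ admissible}\\ 2j+s=w-t}}\frac{I_e}{I_n+u_nI_g},
\]
where $n=\lg(s+1)$, and $e$ and $g$ are as follows.
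\begin{enumerate}
\item If $w+\lambda(s,w)>q$, then $e=\nu(j)$. Otherwise $e=\min(\nu(j),\lg\lambda(s,w))$.
\item If $s+1<2^n+w_{<n}$, then $g=n$. Otherwise, put $r_i=(j+2^n)_{<i+1}$. Then $g$ is the least $i\geq n$ such that $r_i>w-p$ or $\binom{w-r_i}{r_i}$ is even, with $g=\infty$ if there is no such $i$.
\end{enumerate}
\end{theorem}

\begin{ex}
For $ER=KO$ we have $I_1=(2)$ and $I_2=\bbZ$. Take $p=1$ and $t=0$. The formula gives one copy of $\bbZ/2$ for each $w\equiv 0,1,2,4\pmod 8$ and nothing else. This recovers the order of $\widetilde{KO}{}^0\bbR P^q$ found in \cite{Ada}.
\end{ex}

\begin{rmk}
Theorem \ref{thm:ring} leaves no extension problem for the infinite spectra $P_w$, whereas Theorem \ref{thm:finite} describes an associated graded. The group $ER^\ast P_p^q$ is also an extension of a kernel of $\rho^{q-p+1}$ on $R$ by a cokernel of $\rho^{q-p+1}$. Theorem \ref{thm:ring} determines both of these modules, but we do not determine the extension between them.
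\end{rmk}

\section{The Bockstein spectral sequence}\label{sec:bock}

We begin by putting the computation of \cite{Bal} into the form we need. For $r\geq1$ let $R^{(r)}=\pi_\star b(ER/(x^r))$, so that $R^{(1)}=A$. Up to a unit in $\pi_\star E\bbR$, the class $x$ is the Euler class $a_\sigma$. Hence $ER/(x^r)$ is the fixed point spectrum of $E\bbR\otimes S^0/(a_\sigma^r)$, and the $R^{(r)}$ are $R$-modules. The reduction maps $R\to R^{(r)}\to R^{(s)}$ for $s\leq r$ are $R$-linear. So are the boundary maps $\partial_r\colon R^{(r)}\to R$, which lower coweight by $r+1$. If $\omega\in R^{(r)}$ reduces to $\omega'\in R^{(s)}$, then
\begin{equation}\label{eq:compat}
\partial_s\omega'=x^{r-s}\partial_r\omega .
\end{equation}

Let $Z(r)\subset A$ be the image of $R^{(r)}$, and let $B(r)\subset A$ be the image of the kernel of $x^{r-1}$ on $R$. Omitting powers of $x$ from the notation, the $x$-Bockstein differential $d_r$ is the endomorphism of $Z(r)/B(r)$ which sends the image of $\omega\in R^{(r)}$ to $\ol{\partial_r\omega}$. As $\omega$ varies over the lifts of a given class, $\ol{\partial_r\omega}$ varies over a full coset of $B(r)$.

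We use the following results of Balderrama \cite[Proposition 3.4, Section 4, Theorem 5.1]{Bal}.

\begin{theorem}[Balderrama]\label{thm:input}
\leavevmode
\begin{enumerate}
\item The ring $A$ is $E_0[\rho,\tau^{\pm2},u^{\pm1}]^\wedge_\rho/(\rho h_0)$, and $b(ER)$ is $x$-complete.
\item The class $\xi$ lifts to a class in $R$ whose underlying nonequivariant class is $x$, and $\pi_0b(ER)\cong S/(zh_0)$. In particular the differentials are $\Lambda$-linear.
\item We have $d_1(a)=(a-\psi a)u^{-1}$, where $\psi$ is the $\Lambda$-algebra involution with $\psi(u)=-u$ and $\psi(\tau^2)=(h_0-1)\tau^2$.
\item The $d_r$ with $r\geq2$ are derivations, and
\[
d_{2^{n+1}-1}(u^{2^n})=u_n,\qquad d_{2^{n+1}-1}(\tau^{2^{n+1}})=-\rho^{2^{n+1}}h_{n+1}.
\]
\end{enumerate}
\end{theorem}

Abbreviate $Z_n=Z(2^n)$, $B_n=B(2^n)$, $H_n=Z_n/B_n$ and $D_n=d_{2^{n+1}-1}$.

\begin{lemma}\label{lem:pages}
For $2^n\leq r<2^{n+1}$ we have $Z(r)=Z_n$ and $B(r)=B_n$. The module $H_n$ is concentrated in coweights divisible by $2^{n+1}$. For $\zeta\in\{\rho,\xi\}$ and $0\leq i\leq 2^n$, the class $\zeta^im_n(k,l)$ generates $H_n$ over $S$ in its degree, with annihilator $(I_n,z^{2^n-i}h_n)$. Moreover
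\begin{equation}\label{eq:D}
D_n\bigl(m_n(k+1,l)\bigr)=\kappa_n(k,l)\,m_n(k,l).
\end{equation}
\end{lemma}

\begin{proof}
The description of $H_0=A$ is Theorem \ref{thm:input}(1). Assume the description of $H_n$. The differentials $d_r$ with $2^n\leq r<2^{n+1}-1$ vanish for degree reasons, which gives the first claim. Formula \eqref{eq:D} follows from Theorem \ref{thm:input}(3) if $n=0$. If $n\geq1$ it follows from Theorem \ref{thm:input}(4), as then $2=0$ in $H_n$. It remains to take homology.

By Landweber exactness, $v_n$ and $h_n$ are nonzerodivisors on $S/I_n$. We claim that $v_n$ is also a nonzerodivisor on $S/(I_n,z^{2^n-i}h_n)$. Suppose $v_nf=z^{2^n-i}h_nf'$ in $S/I_n$. Then $z^{2^{n+1}-i}h_{n+1}f'=0$ in $S/I_{n+1}$, so $v_n$ divides $f'$ in $S/I_n$, and we may cancel $v_n$.

Fix $\zeta$, $i$, $l$, and consider the complex spanned by the $\zeta^im_n(k,l)$ for $k\in\bbZ$. If $l$ is even, its maps are $v_n$ out of odd $k$ and $0$ out of even $k$. Its homology is therefore $S/(I_{n+1},z^{2^{n+1}-i}h_{n+1})$ at each even $k$ and zero at each odd $k$.

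If $l$ is odd, its maps are $v_n-h_n$ out of odd $k$ and $h_n$ out of even $k$. It is exact at odd $k$, by the case $i=2^n$ of the claim. At even $k$ the cycles are the multiples of $z^{2^n-i}$, so the homology is
\[
S/(I_n,h_n,z^ih_{n+1})=S/(I_{n+1},z^ih_{n+1}).
\]
The generator is $z^{2^n-i}\rho^im_n(k,l)=\xi^{2^{n+1}-i}m_n(k,l-1)$ or $z^{2^n-i}\xi^im_n(k,l)=\rho^{2^{n+1}-i}m_n(k,l+1)$. This is the stated description of $H_{n+1}$.
\end{proof}

\begin{cor}\label{cor:pres}
As a $\Lambda$-module, $H_n$ is generated by the $m_n(k,l)$, subject only to the relations that each is killed by $I_n$ and $\rho^{2^n}h_n$, and that $\rho^{2^n}m_n(k,l+1)=\xi^{2^n}m_n(k,l)$.
\end{cor}

\begin{proof}
These relations hold in $H_n$. In the module they present, the last relation rewrites $\zeta^im_n(k,l)$ for $i\geq 2^n$ as an $S$-multiple of a class of the same form with exponent $|i-2^{n+1}|$. That module is thus generated in each degree by a single class $\zeta^im_n(k,l)$ with $i\leq 2^n$. The relations imply that this class is killed by $(I_n,z^{2^n-i}h_n)$. Now apply Lemma \ref{lem:pages}.
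\end{proof}

\begin{lemma}\label{lem:conv}
The image $Z_\infty$ of $R\to A$ is generated as a $\Lambda$-module by $1$ and the classes $\kappa_n(k,l)m_n(k,l)$. The $x$-adic filtration of $R$ is finite in each degree, with quotients $x^sR/x^{s+1}R\cong Z_\infty/B(s+1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:D}, the module $B_n$ is generated by the $\kappa_i(k,l)m_i(k,l)$ with $i<n$. In a fixed degree, Lemma \ref{lem:pages} gives $Z_n=B_n+\Lambda\cdot1$ for $n$ large, and these classes lift to $R$. This proves the first claim and shows that the cycles stabilize in each degree. As $b(ER)$ is $x$-complete, the spectral sequence converges strongly \cite[Theorem 7.1]{Boa}. In particular the filtration is Hausdorff.

Fix a degree $c+w\sigma$, and let $n=\lg(s+1)$ satisfy $2^n>|c|+|w|+1$. The $s$th filtration quotient lies in the kernel of $D_n$ on $H_n$ in degree $c-s+w\sigma$. As $-2^{n+2}<c-s<0$, it vanishes unless $c-s=-2^{n+1}$. In that degree $H_n$ is generated by $\zeta^{|w|}m_n(-1,0)$, and we saw above that $D_n$ is injective there.
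\end{proof}

\section{Lifting boundaries}\label{sec:lift}

The results of this section depend only on convergence and on the first two sentences of Lemma \ref{lem:pages}.

\begin{lemma}\label{lem:inj}
\leavevmode
\begin{enumerate}
\item The map $R^{(2^n)}\to A$ is injective in coweights divisible by $2^n$.
\item The map $R\to A$ is injective in coweight $0$.
\item In coweights divisible by $2^{n+1}$, the map $R\to A$ is injective on the kernel of $x^{2^n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In coweight $c$, the kernel has a finite filtration whose quotients are the coweight $c-s$ parts of $Z(2^n-s)/B(s+1)$ for $0<s<2^n$. Let $i=\nu(s)<n$. Both $2^n-s$ and $s+1$ are at least $2^i$, so this module is a subquotient of $H_i$. But $\nu(c-s)=i$, so $H_i$ vanishes in coweight $c-s$.

(2) and (3). Let $y\neq0$ have coweight $c$ and filtration exactly $s>0$, and put $i=\lg(s+1)$. Then $y$ is detected in $Z_\infty/B_i\subset H_i$, so $2^{i+1}$ divides $c-s$. Since $0<s<2^{i+1}$, we get $\nu(c)=\nu(s)\leq i$. In particular $c\neq0$, which proves (2). If $2^{n+1}$ divides $c$, then it divides $s$, and so $s\leq 2^{i+1}-2^{n+1}$. Hence $B(s+2^n)=B_i$, and $x^{2^n-1}y$ is nonzero in the associated graded.
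\end{proof}

By (2), the ring $R$ is commutative in coweight $0$ and receives a ring map from $\Lambda$.

Define an \emph{$n$-pair} to be a pair $(a,a')$ of homogeneous elements of $Z_n$, where $a$ has coweight divisible by $2^{n+1}$ and $a'$ represents $D_n(a)$. Put $r=2^{n+1}-1$. Given an $n$-pair, choose a lift $\omega\in R^{(r)}$ of $a$ with $\ol{\partial_r\omega}=a'$, and set
\[
\br{a,a'}_n=\partial_r\omega\in R .
\]

\begin{prop}\label{prop:br}
The class $\br{a,a'}_n$ is independent of $\omega$, and has the following properties.
\begin{enumerate}
\item It lifts $a'$ and is additive in the pair. If $y\in R$ has coweight divisible by $2^{n+1}$, then $\br{a,a'}_n\,y=\br{a\ol y,a'\ol y}_n$.
\item If $a\in Z_\infty$, then $\br{a,0}_n=0$. If $x^{2^{n+1}-2}\br{a,a'}_n=0$, then $a\in Z_\infty$.
\item We have $x^{2^n}\br{a,a'}_n=\br{a,0}_{n-1}$, where the right side is read as $0$ when $n=0$.
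\item The class $\br{0,a'}_n$ is the unique lift of $a'$ killed by $x^{2^n-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\omega$ lifts $0$. By Lemma \ref{lem:inj}(1) it reduces to zero in $R^{(2^n)}$, so $x^{2^n-1}\partial_r\omega=0$ by \eqref{eq:compat}. By Lemma \ref{lem:inj}(3), the class $\partial_r\omega$ is then determined by its image in $A$. This proves (4). Applied to the difference of two choices of $\omega$, it also proves independence.

Part (1) now follows from the linearity of $\partial_r$. For the first half of (2), choose $\omega$ in the image of $R$. For the second half, \eqref{eq:compat} gives $x^{r-1}\partial_r\omega=\partial_1a$, and the kernel of $\partial_1$ is $Z_\infty$.

Part (3) for $n=0$ is the identity $x\partial_1=0$. For $n\geq1$, let $\omega'\in R^{(2^n-1)}$ be the reduction of $\omega$. Then $\omega'$ lifts $a$, and $\partial_{2^n-1}\omega'=x^{2^n}\partial_r\omega$ maps to zero in $A$. Hence this class is $\br{a,0}_{n-1}$.
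\end{proof}

\section{The ring structure}\label{sec:ring}

We now prove Theorem \ref{thm:ring}. In view of \eqref{eq:D}, we may define
\[
y_n(k,l)=\bigl\langle m_n(k+1,l),\ \kappa_n(k,l)m_n(k,l)\bigr\rangle_n .
\]
This class is killed by $x^{2^{n+1}-1}$.

\begin{lemma}\label{lem:rel}
Relations \eqref{R1}--\eqref{R4} hold in $R$.
\end{lemma}

\begin{proof}
We have $y_n(-1,0)=\br{1,0}_n=0$. The other relations in \eqref{R1} lie in coweight $0$, so they may be checked in $A$. There they follow from $z\theta=\xi^2$, $z\theta^{-1}=\rho^2$ and $\rho h_0=0$. Relation \eqref{R2} is Proposition \ref{prop:br}(3), because $m_n(k+1,l)=m_{n-1}(2k+2,2l)$ and $\kappa_{n-1}(2k+1,2l)=0$.

The class $y_{n-1}(2k,2l+1)$ lifts $-\xi^{2^n}h_nm_n(k,l)$ and is killed by $x^{2^n-1}$. So Proposition \ref{prop:br}(4) gives
\begin{equation}\label{eq:w}
y_{n-1}(2k,2l+1)=-\br{0,\ \xi^{2^n}h_nm_n(k,l)}_n ,
\end{equation}
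both sides being zero when $n=0$. The definition of $\kappa_n$ gives
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa_n(k,l)-\kappa_n(k,l+1)&=(-1)^{k+l}h_n,\\
\kappa_n(k,l)-\kappa_n(k+1,l+1)&=-(-1)^kz^{2^n}h_{n+1}.
\end{aligned}
\end{equation}
As $\rho^{2^n}\theta^{2^n}=\xi^{2^n}$, the left side of \eqref{R3} is $\br{0,\,-(-1)^{k+l}\xi^{2^n}h_nm_n(k,l)}_n$. By \eqref{eq:w} this equals the right side.

For \eqref{R4}, write $\kappa'=\kappa_n(k',l')$. Proposition \ref{prop:br}(1) gives
\[
y_i(k,l)y_n(k',l')-\kappa'y_i(K,L)=\br{0,\ \Delta\, m_i(K,L)}_i,\qquad \Delta=\kappa'\cdot\bigl(\kappa_i(k,l)-\kappa_i(K,L)\bigr).
\]
If $i<n$, or if $k'$ and $l'$ are both even, the second factor of $\Delta$ vanishes. If $k'$ is odd and $l'$ is even, the first factor vanishes. If $i=n$ and $l'$ is odd, we use the first line of \eqref{eq:kappa} for $k'$ even and the second for $k'$ odd. In both cases
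\[
\Delta=-(-1)^{k+l+k'l}z^{2^n}h_nh_{n+1}.
\]
Now \eqref{R4} follows from \eqref{eq:w}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
By Lemma \ref{lem:conv}, the ring $R$ is generated by $\Lambda$, $x$ and the $y_n(k,l)$. Classes of even coweight and even weight are central. The class $x$ commutes with $\rho$ and $\xi$ up to units $\pm1$, $\pm(1-[C_2])$ of the Burnside ring, where $[C_2]$ acts as $\tr(1)=h_0$. These units act trivially on $x\rho$ and $x\xi$, since $2x=0$ and $h_0\rho=h_0\xi=0$. Thus $R$ is commutative.

Let $R'$ be the algebra presented in the theorem. We have a surjection $\phi\colon R'\to R$, and must show that it is injective. Let $F_n\subset R'$ be the $\Lambda[x]$-submodule spanned by the $y_i(k,l)$ with $i<n$, so that $F_0=0$. By \eqref{R4}, each $F_n$ is an ideal and $R'=\Lambda[x]+\bigcup_nF_n$. By \eqref{R2},
\[
x^{2^n}F_{n+1}\subset F_n,\qquad x^{2^n-1}F_n=0 .
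\]
By \eqref{R1}, the ideal $F_n$ contains $I_n$, $\rho^{2^n}h_n$ and $\xi^{2^n}h_n$. It follows from \eqref{R3} and Corollary \ref{cor:pres} that there is a $\Lambda$-linear map
\[
\Gamma_n\colon H_n\to F_{n+1}/F_n,\qquad m_n(k+1,l)\mapsto y_n(k,l).
\]

We claim that $\Gamma_n$ kills the image of $Z_\infty$, and we check this on the generators of Lemma \ref{lem:conv}. First, $\Gamma_n(1)=y_n(-1,0)=0$. Next, $\kappa_i(k,l)m_i(k,l)$ lies in $B_n$ when $i<n$. When $i\geq n$ it is sent to
\[
\kappa_i(k,l)\,y_n(2^{i-n}k-1,\,2^{i-n}l),
\]
which by \eqref{R4} is congruent modulo $F_n$ to $y_n(-1,0)y_i(k,l)=0$.

Now let $y\in R'$ be homogeneous with $\phi(y)=0$. Write $y\equiv fx^s$ modulo $\bigcup_nF_n$, with $f\in\Lambda$ homogeneous. Then $\phi(f)$ is killed by a power of $x$, so $f$ maps to zero in $H_n$ for all large $n$. By Lemma \ref{lem:pages}, for large $n$ this forces $f$ into the ideal $(I_n,\rho^{2^n}h_n,\xi^{2^n}h_n)$ of $\Lambda$. Therefore $y\in F_{n+1}$ for some $n$.

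It remains to show that $y\in F_{n+1}$ and $\phi(y)=0$ together imply $y\in F_n$. By homogeneity,
\[
y\equiv x^s\sum_lf_l\,y_n(k,l)\pmod{F_n}
\]
for a single $k$, a single $s$ with $0\leq s<2^n$, and some $f_l\in\Lambda$. Multiply by $x^{2^{n+1}-2-s}$, which kills $F_n$, and apply $\phi$. We find that $x^{2^{n+1}-2}\br{a,a'}_n=0$ for an $n$-pair with $a=\sum_lf_lm_n(k+1,l)$. Proposition \ref{prop:br}(2) gives $a\in Z_\infty$. Hence $\Gamma_n(a)=0$, and $y\in F_n$.
\end{proof}

\section{Dividing transfers}\label{sec:tr}

The $\rho$-Bockstein differentials record how far transfers can be divided by $\rho$. In this section we carry out the division explicitly.

We first explain the notation in \eqref{eq:coeff}. By \cite{HK}, in the form given in \cite[Proposition 3.4]{Bal}, the $x$-Bockstein spectral sequence for $ER_\ast$ is $E_0$-linear, with differentials generated by $d_{2^{n+1}-1}(u^{2^n})=u_n$. Thus \eqref{eq:coeff} holds for the associated graded, and $ER_0=E_0$. If $2^n$ divides $j$ and $f\in I_n$, then $fu^j$ is a boundary which has a lift killed by $x^{2^n-1}$. As $ER_\ast$ is a retract of the weight $0$ part of $R$, Lemma \ref{lem:inj}(3) shows that this lift is unique, and hence independent of $n$. We denote it again by $fu^j$. These lifts are $E_0$-linear in $f$ and split the finite $x$-adic filtration, giving \eqref{eq:coeff}. Uniqueness also gives
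\begin{equation}\label{eq:prod}
fu^j\cdot u_nu^{j'}=fu_nu^{j+j'}\qquad\text{if }f\in I_{\nu(j)}\text{ and }2^{n+1}\text{ divides }j\text{ and }j'.
\end{equation}

Let $C=\pi_\star(C_{2+}\otimes i_\ast ER)=ER_\ast[u_\sigma^{\pm1}]$, where $u_\sigma$ has degree $1-\sigma$, and put $[w]=u_\sigma^{-w}$. There is a long exact sequence of $R$-modules
\[
\cdots\longrightarrow R\xrightarrow{\ \rho\ }R\xrightarrow{\ \res\ }C\xrightarrow{\ \delta\ }R\longrightarrow\cdots,\qquad \delta=\tr(u_\sigma^{-1}\cdot{-}).
\]
The map $\res$ is a ring map with $\res(\xi)=x[1]$, and its analogue for $b(E)$ sends $\theta$ to $u[2]$. We therefore have
\begin{equation}\label{eq:res}
\res\bigl(y_i(k,l)\bigr)=u_iu^{2^i(k+l)}[2^{i+1}l]\qquad\text{if }k\equiv l\pmod 2,
\end{equation}
since both sides are killed by $x^{2^{i+1}-1}$ and they agree modulo $x$. We also need the leading term of the transfer, from \cite[Proposition 6.1]{Bal}: if $2^{n+1}$ divides $\beta$, then
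\begin{equation}\label{eq:tr}
\delta[-\beta-2^n]\quad\text{is detected by}\quad \rho^{2^n-1}\tau^\beta h_n\,x^{2^n-1}.
\end{equation}

For an integer $N$, let $N_i\in\{0,1\}$ be the $i$th digit of its $2$-adic expansion. Call two integers \emph{disjoint} if there is no position at which both have digit $1$.

\begin{prop}\label{prop:divide}
Let $\alpha\geq0$ and $\beta$ be disjoint integers, both divisible by $2^{n+1}$. Then there is a class $t(\alpha,\beta)\in R$ with
\[
\rho^{\alpha+2^n-1}\,t(\alpha,\beta)=\delta\bigl(x^\alpha[-\beta-2^n]\bigr),\qquad \res t(\alpha,\beta)=u_nu^\alpha x^{2^n-1}[\alpha-\beta].
\]
\end{prop}

To construct this class, put $\gamma=\alpha+\beta$. For $i,j\geq n$, define
\begin{gather*}
k_i=\lfloor\alpha/2^i\rfloor+\lfloor\beta/2^i\rfloor,\qquad l_i=\lfloor\alpha/2^i\rfloor-\lfloor\beta/2^i\rfloor,\\
\eta_i=x^{2^n-1+\gamma_{<i}}\,\xi^{2^i-2^n-\beta_{<i}},\qquad \mu_i=\rho^{2^i-2^n-\alpha_{<i}}\,\eta_i,\qquad
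T_j=\sum_{\substack{n\leq i<j\\ \gamma_i=0}}\mu_i\,y_i(k_{i+1},l_{i+1}).
\end{gather*}
All exponents are nonnegative, and $\mu_i$ is divisible by $\rho$ when $i>n$. Each term of $T_j$ has coweight $\gamma+2^n-1$ and weight $\alpha-\beta$.

\begin{lemma}\label{lem:tele}
For $j\geq n$ we have $\rho^{2^n+\alpha_{<j}}\,T_j=\eta_j\,y_{j-1}(k_j,l_j-1)$.
\end{lemma}

\begin{proof}
For $j=n$ both sides vanish, as $x^{2^n-1}$ kills $y_{n-1}$. Assume the formula for $j$. Write $(k,l)=(k_{j+1},l_{j+1})$, noting that $k\equiv l\pmod2$, and let $X=\rho^{2^n+\alpha_{<j+1}}T_{j+1}$.

If $\alpha_j=\beta_j=0$, then $(k_j,l_j)=(2k,2l)$, and \eqref{R3} gives
\[
X=\eta_j\bigl(y_{j-1}(2k,2l-1)+\rho^{2^j}y_j(k,l)\bigr)=\eta_j\,\xi^{2^j}y_j(k,l-1).
\]
If $\alpha_j=1$, then $(k_j,l_j)=(2k+1,2l+1)$. Since $x^{2^j}$ kills $y_{j-1}$, relations \eqref{R2} and \eqref{R3} give
\[
X=\eta_j\,\rho^{2^j}y_{j-1}(2k+1,2l)=\eta_j\,x^{2^j}\rho^{2^j}y_j(k,l)=\eta_j\,x^{2^j}\xi^{2^j}y_j(k,l-1).
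\]
If $\beta_j=1$, then $(k_j,l_j)=(2k+1,2l-1)$, and \eqref{R2} gives
\[
X=\eta_j\,y_{j-1}(2k+1,2l-2)=\eta_j\,x^{2^j}y_j(k,l-1).
\]
In each case $X=\eta_{j+1}y_j(k,l-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:divide}]
Choose $J>n$ with $2^J>\max(\alpha,|\beta|)$, and set
\[
t(\alpha,\beta)=\begin{cases}T_J&\beta<0,\\ T_J+\mu_Jh_J&\beta\geq0.\end{cases}
\]
Every term but the one with $i=n$ is divisible by $\rho$, so \eqref{eq:res} gives the stated restriction. The pair $(k_J,l_J-1)$ is $(-1,0)$ if $\beta<0$ and $(0,-1)$ if $\beta\geq0$. In either case, Lemma \ref{lem:tele} and \eqref{R1} show that $\rho^{\alpha+2^n}t(\alpha,\beta)=0$.

Suppose first that $\alpha=0$, and put $w=-\beta-2^n$. By exactness, $\rho^{2^n-1}t(0,\beta)=f\,\delta[w]$ for some $f\in E_0$. We claim that $t(0,\beta)$ is detected by $\tau^\beta h_nx^{2^n-1}$. If $\beta\neq0$, put $N=\nu(\beta)-1$. The terms with $x$-exponent $2^n-1$ are those with $n\leq i\leq N$, and their sum is detected by $\tau^\beta x^{2^n-1}$ times
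\[
\sum_{n\leq i<N}z^{2^i-2^n}v_i+z^{2^N-2^n}h_N=h_n .
\]
If $\beta=0$, the same holds with $N=J$. Comparing with \eqref{eq:tr}, we see that $f-1$ kills $\rho^{2^n-1}\tau^\beta h_n$ in $H_n$. By Lemma \ref{lem:pages} this means $(f-1)h_n\in(I_n,zh_n)$, and so $f-1\in I_n$. For $i<n$, the class $u_i[w]$ is a restriction by \eqref{eq:res}. Hence $I_n$ kills $\delta[w]$, and $\rho^{2^n-1}t(0,\beta)=\delta[w]$.

For $\alpha>0$ it now suffices to show that $\rho^\alpha t(\alpha,\beta)=x^\alpha t(0,\beta)$, using the same $J$ on both sides. Let $j=\lg\alpha$. The terms with $i>j$ agree one by one, as do the terms involving $h_J$. On the right, the terms with $i<j$ are killed by $x^\alpha$. What remains on the right is the term with $i=j$, namely
\[
x^{\alpha+2^n-1+\beta_{<j}}\,\rho^{2^j-2^n}\,\xi^{2^j-2^n-\beta_{<j}}\,y_j(k,l),\qquad (k,l)=(k_{j+1},l_{j+1}).
\]
What remains on the left is $\rho^\alpha T_j$. By Lemma \ref{lem:tele} this is $\rho^{2^j-2^n}\eta_j\,y_{j-1}(2k+1,2l)$, and the two expressions agree by \eqref{R2}.
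\end{proof}

\section{Finite stunted projective spaces}\label{sec:ahss}

We can now compute the $\rho$-Bockstein spectral sequence. Recall that if $\delta(c)=\rho^{r-1}t$, then $c\in C$ survives to the $r$th page and $d_r(c)=\res t$. The image of $\res$ consists of permanent cycles, and the differentials are linear over it.

By Lucas' theorem, $\binom wr$ is odd exactly when $r_i\leq w_i$ for all $i$, in the digit notation of Section \ref{sec:tr}. If this holds for $r>0$ and $n=\nu(r)$, then the largest integer below $r$ with the same property is $r-2^n+w_{<n}$. Thus
\begin{equation}\label{eq:lucas}
\lambda(s,w)=r\quad\Longleftrightarrow\quad\tbinom wr\text{ is odd and }\ r-2^n+w_{<n}\leq s<r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ahss}]
We start with the permanent cycles. If $\lambda=\infty$, then $0\leq w\leq s$, and $fu^jx^s[w]$ is the restriction of $fu^j\xi^wx^{s-w}$. If $\lambda<\infty$ and $f\in I_{\lg\lambda}\cap I_{\nu(j)}$, we may assume by linearity that $f=u_i$, where $2^{i+1}\leq\lambda$ and $2^{i+1}$ divides $j$. Let $w'=w_{<i+1}$. Then $\binom w{w'}$ is odd and $w'<\lambda$, so $w'\leq s$. By \eqref{eq:res}, our class is the restriction of $y_i(k,l)\xi^{w'}x^{s-w'}$, where $2^{i+1}l=w-w'$ and $2^i(k+l)=j$.

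This accounts for all of $M(j,s)[w]$ unless $\lambda<\infty$ and $\nu(j)>\lg\lambda$. Call the summands satisfying these two conditions \emph{sources of length $\lambda$}. Given one, put
\[
n=\nu(\lambda),\qquad w'=w_{<n},\qquad \alpha=\lambda-2^n,\qquad \beta=-(w-w')-2^n .
\]
Both $\alpha$ and $\beta$ are divisible by $2^{n+1}$. Above position $n$, the digits of $\beta$ are complementary to those of $w$, so $\alpha$ and $\beta$ are disjoint. Proposition \ref{prop:divide} gives
\[
d_\lambda\bigl(x^\alpha[w-w']\bigr)=u_nu^\alpha x^{2^n-1}[w-w'+\lambda].
\]
By \eqref{eq:lucas} we have $s\geq\alpha+w'$. Multiplying by the restriction of $fu^j\xi^{w'}x^{s-\alpha-w'}$ and using \eqref{eq:prod}, we obtain \eqref{eq:diff}. The target lies in the summand $M(j',s')[w+\lambda]$ with
\begin{equation}\label{eq:target}
j'=j+\lambda-2^n,\qquad s'=s-\lambda+2^{n+1}-1,\qquad \lg(s'+1)=n .
\end{equation}

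It remains to show that these differentials are nonzero as stated and that there are no others. Suppose this is known for all differentials of length less than $r$. The classes surviving to the $r$th page are then spanned by the permanent cycles above and the sources of length at least $r$. Hence $d_r$ is determined by its values on the sources of length $r$. By \eqref{eq:target}, distinct sources of length $r$ map to distinct summands. The boundaries of shorter differentials form a direct sum of submodules of the summands. We may therefore consider a single source $M(j,s)[w]$ of length $r$.

Put $\ell=\lg r$ and $n=\nu(r)$. Suppose that a source $M(j_1,s_1)[w_1]$ of length $r'<r$ maps to the same summand. Then $\nu(r')=n$ and $j_1+r'=j+r$ by \eqref{eq:target}. Since $2^{\ell+1}$ divides $j$ and $0<r-r'<2^{\ell+1}$, we get $\nu(j_1)\leq\ell$. So the earlier boundaries in this summand have coefficients in $I_n+u_nI_\ell$. If $d_r(fu^jx^s[w])$ vanishes on the $r$th page, it follows that $fu_n\in I_n+u_nI_\ell$. As $u_n$ is a nonzerodivisor modulo $I_n$ and $n\leq\ell$, this forces $f\in I_\ell$. This completes the induction.
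\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Multiplication by $\rho$ is induced by the collapse map $P_w\to P_{w+1}$, and $\res$ by the inclusion of the bottom cell. Consequently $\gr^wER^\ast P_p^q$ is the module of classes in $ER_\ast[w]$ which are cycles for all $d_r$ with $r\leq q-w$, modulo the boundaries of the $d_r$ with $r\leq w-p$. By Theorem \ref{thm:ahss}, we may compute this in each summand $M(j,s)[w]$ separately, and the cycles there are $I_e/I_n$.

We list the sources which map to this summand. By \eqref{eq:target}, such a source of length $r$ must be $M(j_1,s_1)[w-r]$, with
\[
\nu(r)=n,\qquad j_1=j+2^n-r,\qquad s_1=s+r-2^{n+1}+1 .
\]
The condition $\nu(j_1)>\lg r$ says exactly that $r$ is one of the numbers $r_i=(j+2^n)_{<i+1}$ with $i\geq n$. By \eqref{eq:lucas}, the condition $\lambda(s_1,w-r)=r$ says that $\binom{w-r}r$ is odd and $s+1\geq2^n+w_{<n}$. When these conditions hold we have $0\leq s_1<r$, so $(j_1,s_1)$ is admissible. In particular there are no boundaries if $s+1<2^n+w_{<n}$, in agreement with $g=n$.

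Otherwise, call $i\geq n$ \emph{good} if $r_i\leq w-p$ and $\binom{w-r_i}{r_i}$ is odd. If $i+1$ is good, then so is $i$, by Lucas' theorem and reduction modulo $2^{i+1}$. So the good indices are those with $n\leq i<g$. A good index $i$ contributes the boundaries with coefficients in $u_nI_{\nu(j+2^n-r_i)}$. Here $\nu(j+2^n-r_i)$ is the least $i'>i$ with $r_{i'}\neq r_i$, or $\infty$ if there is none.

If $n<g<\infty$, then $r_g\neq r_{g-1}$, so the largest contribution is $u_nI_g$. If $g=\infty$, then the $r_i$ are bounded and hence eventually constant, so the largest contribution is $u_nI_\infty$. If $g=n$, there is no contribution. In every case the boundaries are $(I_n+u_nI_g)/I_n$.
\end{proof}

\end{document}
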